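\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}
\def\pst{{\mathrm{pst}}}
\def\st{{\mathrm{st}}}
\def\SU{\mathrm{SU}}
\def\GL{\mathrm{GL}}
\def\Gr{\mathrm{Gr}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\db{\bar\partial}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[Instanton moduli spaces on class VII surfaces]{On the instanton moduli spaces of minimal charge over class VII surfaces}
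\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a minimal class VII surface with $b=b_2(X)>0$, endowed with a Gauduchon metric for which $\deg\cK_X<0$. We determine, for every $b$, the moduli space of polystable rank 2 bundles with $c_2=0$ and determinant $\cK_X$ on which Teleman's program is based. It is homeomorphic to $(\SU(2)\times(S^2)^b)/\SU(2)$. More generally, in any rank $r$, the moduli space of polystable bundles of minimal discriminant is the quotient by $\SU(r)$ of a product of $\SU(r)$ with $b$ Grassmannians. We give two applications. The first is the connectedness of the stable locus, which therefore has no compact component. The second is a formula for the Betti numbers in rank 2.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a minimal class VII surface with $b:=b_2(X)>0$, and let $g$ be a Gauduchon metric on $X$ with $\deg_g\cK_X<0$. Such metrics exist by \cite{Te2}. Denote by $\cM^\pst$ the moduli space of polystable rank 2 bundles on $X$ with $c_2=0$ and determinant $\cK_X$, and by $\cM^\st$ its stable locus. The space $\cM^\pst$ is compact, and $\cM^\st$ is a complex manifold of dimension $b$. Teleman's program for producing curves on $X$ rests on the geometry of this space, and it raises two questions. What is the topological type of $\cM^\pst$? Can $\cM^\st$ have a compact connected component? The second question is the motivation for the study of the torsion of first direct images in \cite{Te4}, whose vanishing theorem is used in \cite{Te5} to exclude certain compact subspaces of $\cM^\st$.

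For $b=1$ the moduli space is studied in \cite{Te1} and \cite{Sc}, and a disk appears. For $b=2$ a component homeomorphic to $S^4$ is found in \cite{Te3}, under assumptions on the curves of $X$. The case $b=3$ is treated in \cite{Te6}. To our knowledge, for general $b$ neither question had been answered, even for Kato surfaces.

In this article we answer both questions for every $b$, and we answer their analogues in every rank. We work with surfaces containing a global spherical shell. According to the recent solution of the global spherical shell conjecture (\cite{Op}, see also \cite{Li}), every minimal class VII surface with $b_2>0$ contains one. This is the only place where we use \cite{Op}.

For such a surface, $H^2(X,\Z)$ has a basis $(e_1,\dots,e_b)$, unique up to order, with $e_i\cdot e_j=-\delta_{ij}$ and $c_1(\cK_X)=\sum e_i$. Let $E$ be a differentiable bundle of rank $r\geq 2$. Let $k_i\in\{0,\dots,r-1\}$ be the residue modulo $r$ of the coefficient of $e_i$ in $c_1(E)$. If $E$ has a holomorphic structure, then by Lemma \ref{chi}
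$$\Delta(E):=2r\,c_2(E)-(r-1)c_1(E)^2\ \geq\ \sum_{i=1}^b k_i(r-k_i)\ .$$
We say that $E$ has \emph{minimal charge} when equality holds. Denote by $\cM^\pst(E)$ the moduli space of polystable holomorphic structures on $E$ with fixed determinant, endowed with the instanton topology. Put
$$Z:=\SU(r)\times\prod_{i=1}^b\Gr(k_i,\C^r)\ .$$
The group $\SU(r)$ acts on the first factor by conjugation, and on the Grassmannians in the usual way. A point $(u,U_1,\dots,U_b)\in Z$ is called \emph{irreducible} if no proper non-zero subspace of $\C^r$ is invariant under $u$ and under the orthogonal projections on all the $U_i$. Our main result states:

\newtheorem*{th-main}{Theorem \ref{main}}
\begin{th-main}
Let $X$ be a compact complex surface containing a global spherical shell, $g$ a Gauduchon metric with $\deg_g\cK_X<0$, and $E$ a bundle of rank $r\geq2$ and minimal charge. There is a homeomorphism
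$$\cM^\pst(E)\simeq Z/\SU(r)$$
under which the stable bundles correspond to the irreducible points.
\end{th-main}

In particular the answer depends neither on the configuration of curves of $X$ nor on the metric. The theorem has the following consequences.

\newtheorem*{co-conn}{Corollary \ref{conn}}
\begin{co-conn}
In the conditions of Theorem \ref{main}, $\cM^\pst(E)$ is connected and simply connected. If some $k_i$ is non-zero, then $\cM^\st(E)$ is connected, dense and non-compact. In particular it has no compact component.
\end{co-conn}

\newtheorem*{co-two}{Corollary \ref{two}}
\begin{co-two}
Let $X$ be a minimal class VII surface with $b=b_2(X)>0$, and suppose $\deg_g\cK_X<0$. Then
$$\cM^\pst\simeq\big(\SU(2)\times(S^2)^b\big)/\SU(2)\ .$$
This space is a closed disk for $b=1$, and $S^4$ for $b=2$. Its rational Poincaré polynomial is
$$1+t+t\,\frac{2^{b-1}t^2(1+t)-(1+t^3)(1+t^2)^{b-1}}{1-t^2}\ .$$
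\end{co-two}

The formula of Theorem \ref{main} is the one suggested by Donaldson's gluing theory \cite[Ch.~7]{DK} for a metric with long necks on $(S^1\times S^3)\#\,b\,\overline{\C\mathbb P}{}^2$. Comparing such a metric with $g$ would in general give only a cobordism, so we stay among Hermitian metrics.

The proof has three steps. In section \ref{first} we show that the topological type of the moduli space does not change when $(X,g)$ is deformed, as long as $\deg\cK<0$. The compactness and regularity statements used here extend those proved for rank 2 in \cite{Te3}. This reduces the problem to a blown up Hopf surface with small exceptional curves. In section \ref{data} we use the direct images under the blow down to identify the polystable bundles on this surface with linear data, namely a matrix and $b$ subspaces. Metrics with small exceptional curves have been used in a similar way by Buchdahl \cite{Bu2}.

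The stability condition obtained for these data involves the moduli of the eigenvalues of the matrix, so it is not one of geometric invariant theory. In section \ref{quot} we prove a theorem of Kempf--Ness type for it. The method follows \cite{KN} and the study of weighted configurations in \cite{KLM}, with a monotone vector field replacing the gradient of a convex function.

The scope of the result should be noted. It concerns bundles of minimal charge only, and for general $X$ it describes the topology of the moduli space and not its complex structure. Since the proof starts from a spherical shell, it does not give a new proof of the existence of curves.

\section{First properties of the moduli spaces}\label{first}

All surfaces in this section contain a global spherical shell. This class includes the primary Hopf surfaces and their blow ups. We use the following theorem of Kato \cite{Ka}: \emph{such a surface is the central fibre of a holomorphic family over a disk whose other fibres are blown up primary Hopf surfaces.}

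Consequently $\pi_1(X)=\Z$, $b_+(X)=0$, $H^2(\cO_X)=0$, $\chi(\cO_X)=0$ and $\Pic^0(X)\simeq\C^*$. The basis $(e_i)$ is preserved by deformations. For a Gauduchon metric with form $\omega$ we put $\deg\cL:=\int_Xc_1(\cL,h)\wedge\omega$. The degree map is surjective on $\Pic^0(X)$ \cite[Prop.~1.3.13]{LT}.

Every class in $H^2(X,\Z)$ comes from a holomorphic line bundle, and tensoring with a line bundle changes neither $\Delta$ nor the moduli space. We may therefore assume $c_1(E)=\sum k_ie_i$. The Riemann--Roch theorem then reads
\begin{equation}\label{RR}
\chi(E)=\frac1{2r}\Big(\sum_ik_i(r-k_i)-\Delta(E)\Big)\ .
\end{equation}
Thus $E$ has minimal charge if and only if $\chi(E)=0$.

\begin{lm}\label{chi}
Any torsion free coherent sheaf $\cF$ on $X$ satisfies $\chi(\cF)\leq0$. If $\chi(\cF)=0$, then $\cF$ is locally free.
\end{lm}

\begin{proof}
Suppose first that $\cF$ is locally free. By the semicontinuity theorem, the Brill--Noether loci
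$$\{\cL\,|\ h^0(\cF\otimes\cL)\neq0\}\ ,\qquad\{\cL\,|\ h^2(\cF\otimes\cL)\neq0\}$$
are analytic in $\Pic^0(X)$. As in \cite[section 4.2]{Te4}, the first locus omits the line bundles of sufficiently negative degree: for these, $\cF\otimes\cL$ has a metric of negative mean curvature, hence no section \cite[Ch.~III]{Ko}. By Serre duality the second locus omits the line bundles of sufficiently positive degree. Both loci are therefore discrete. For $\cL$ outside their union we get $\chi(\cF)=-h^1(\cF\otimes\cL)\leq0$.

In general $\cF^{\vee\vee}$ is locally free, and $\chi(\cF)=\chi(\cF^{\vee\vee})-\mathrm{length}(\cF^{\vee\vee}/\cF)$.
\end{proof}

Fix a Hermitian metric on $E$ and a unitary connection $a$ on $\det E$. An \emph{instanton} is a unitary connection $\nabla$ on $E$ which induces $a$, and whose trace free curvature is anti-self-dual. The space of instantons modulo the gauge group $\Gamma(\SU(E))$ does not depend on $a$, because one can add a scalar 1-form to $\nabla$.

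Choose $a$ to be the Hermite--Einstein connection of a holomorphic line bundle $\cD$. Then an instanton defines a holomorphic bundle $\cE_\nabla$. The Kobayashi--Hitchin correspondence \cite{Bu1}, \cite{LT} states that $\nabla\mapsto\cE_\nabla$ induces a bijection from the gauge classes of instantons onto the isomorphism classes of polystable bundles of type $E$ with determinant $\cD$. The irreducible instantons correspond to the stable bundles. This bijection defines the topology of $\cM^\pst(E)$.

\begin{lm}\label{reg}
If $\deg\cK_X<0$, then for every instanton $\nabla$, reducible or not, the operator $d_\nabla^+:A^1(\mathrm{su}(E))\to A^2_+(\mathrm{su}(E))$ is surjective.
\end{lm}

\begin{proof}
An element of the cokernel is a self-dual form $\phi$ with $d_\nabla\phi=0$. Write $\phi=f\omega+\alpha-\alpha^*$, with $f\in A^0(\mathrm{su}(E))$ and $\alpha\in A^{2,0}(\End_0E)$. The $(2,1)$-component of the equation is
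$$\partial_\nabla(f\omega)+\db_\nabla\alpha=0\ ,$$
so $\db_\nabla\partial_\nabla(f\omega)=0$. Put $(p,q):=-\tr(p\wedge q)$. Pairing with $f$ and integrating by parts gives $\int\omega\wedge(f,\partial_\nabla\db_\nabla f)=0$. Since $\partial\db\omega=0$, we also have
$$0=\int\omega\wedge\partial\db(f,f)=2\int\omega\wedge(\partial_\nabla f,\db_\nabla f)+2\int\omega\wedge(f,\partial_\nabla\db_\nabla f)\ .$$
The first integral on the right is a non-zero multiple of $\|\nabla f\|^2$, so $f$ is parallel.

Hence $(\phi,f)$ is a closed self-dual real 2-form, and it vanishes because $b_+(X)=0$. Its $(1,1)$-part is $|f|^2\omega$, so $f=0$. Now $\alpha$ is a holomorphic morphism $\cE_\nabla\to\cE_\nabla\otimes\cK_X$. Both bundles are semistable and the second has smaller slope, so $\alpha=0$.
\end{proof}

\begin{pr}\label{inv}
Let $(X_t)_{t\in[0,1]}$ be a differentiable family of surfaces as above. Suppose that each $X_t$ admits a Gauduchon metric with $\deg\cK_{X_t}<0$, and let $g_0$, $g_1$ be such metrics on $X_0$, $X_1$. If $E$ has minimal charge, then the moduli spaces $\cM^\pst(E)$ of $(X_0,g_0)$ and $(X_1,g_1)$ are homeomorphic, by a homeomorphism which preserves the stable loci.
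\end{pr}

\begin{proof}
The Gauduchon metric of volume 1 in a conformal class depends smoothly on parameters. A metric with $\deg\cK<0$ on one fibre therefore extends to the nearby fibres. On a surface, the conditions $\partial\db\omega=0$ and $\deg\cK<0$ are convex in $\omega$. A partition of unity in $t$ thus gives a smooth path of such metrics $g_t$ joining $g_0$ to $g_1$. Trivialize the family differentiably.

Let $\tilde\cM$ be the space of pairs $(t,\nabla)$, where $\nabla$ is a $g_t$-instanton, modulo the gauge transformations equal to the identity at a base point. This group acts freely. By Lemma \ref{reg} and the standard theory \cite[sections 4.2, 5.1]{DK}, $\tilde\cM$ is a manifold with a smooth action of $\SU(r)$, and $\tilde\cM\to[0,1]$ is an invariant submersion.

We claim that $\tilde\cM$ is compact. By Uhlenbeck's theorem \cite[section 4.4]{DK}, any sequence $(t_n,\nabla_n)$ has a subsequence which converges modulo gauge, away from a finite set, to an instanton on a bundle $E'$ over some $X_t$. Here $c_1(E')=c_1(E)$ and $c_2(E')=c_2(E)-l$ with $l\geq0$, and the convergence is smooth on the whole surface if $l=0$. The bundle $E'$ has a holomorphic structure, and $\chi(E')=l$ by (\ref{RR}). Lemma \ref{chi} gives $l=0$.

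The flow of an invariant lift of $\partial/\partial t$ is now an equivariant diffeomorphism between the fibres of $\tilde\cM$ over $0$ and $1$. It suffices to pass to the quotients, noting that an instanton is irreducible if and only if its stabilizer is the centre of $\SU(r)$.
\end{proof}

Let $\pi:\hat Y\to Y$ be the blow up of a point, with exceptional curve $C$, and let $\omega$ be a Gauduchon form on $Y$. The class $-[C]$ contains a closed $(1,1)$-form $\eta$, supported near $C$, such that $\pi^*\omega+\varepsilon\eta$ is positive for small $\varepsilon>0$. This form is Gauduchon, and
\begin{equation}\label{deg}
\deg\pi^*\cL=\deg\cL\ ,\qquad\deg\cO(C)=\varepsilon\ .
\end{equation}

Let $H$ be the quotient of $\C^2\setminus\{0\}$ by the contraction $z\mapsto z/2$. Let $\pi:X_b\to H$ be its blow up at $b$ distinct points $p_i$, with exceptional curves $C_i$.

\begin{co}\label{red}
It suffices to prove Theorem \ref{main} for the surface $X_b$ and a single Gauduchon metric with $\deg\cK_{X_b}<0$.
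\end{co}

\begin{proof}
A primary Hopf surface is defined by a contraction
$$(z_1,z_2)\mapsto(\alpha z_1+\lambda z_2^m,\beta z_2)\quad\text{with}\quad\lambda(\alpha-\beta^m)=0$$
(see \cite[V.18]{BHPV}). It has a non-empty effective anticanonical divisor, so $\deg\cK<0$ for every Gauduchon metric. By (\ref{deg}), each of its blow ups admits a metric with $\deg\cK<0$.

Letting $\lambda$ tend to $0$, and then moving $\alpha$ and $\beta$, we deform this Hopf surface to $H$. Blowing up successively along suitable sections of this family, we deform any blown up primary Hopf surface with $b_2=b$ to $X_b$, through surfaces of the same kind. We conclude by Kato's theorem and Proposition \ref{inv}.
\end{proof}

\section{Bundles on a blown up Hopf surface as linear data}\label{data}

For an automorphism $A$ of a finite dimensional complex vector space $V$, let $\cV_A$ be the flat bundle on $H$ defined by $(z,v)\sim(z/2,Av)$. By Hartogs' theorem, its sections are the holomorphic maps $f:\C^2\to V$ with $f(z/2)=Af(z)$. The homogeneous component $f_d$ of degree $d$ of such a map satisfies
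\begin{equation}\label{Taylor}
Af_d=2^{-d}f_d\ .
\end{equation}
The line bundles on $H$ are the $\cV_\nu$ with $\nu\in\C^*$, they are pairwise non-isomorphic, and $\cK_H=\cV_4$. Since $\cV_{1/2}$ has sections, we can normalize a Gauduchon metric on $H$ so that $\deg\cV_\nu=-\log|\nu|$. The numbers $-\log|\lambda|$, for $\lambda$ an eigenvalue of $A$, will be called the \emph{weights} of $A$.

\begin{lm}\label{flat}
Suppose that the weights of $A$ and $B$ lie in an interval of length less than $\log2$. Then every morphism $\cV_B\to\cV_A$ is given by a constant linear map intertwining $B$ and $A$. Every holomorphic extension of $\cV_B$ by $\cV_A$ comes from an extension of flat bundles.
\end{lm}

\begin{proof}
The eigenvalues $\nu$ of the holonomy of $\Hom(\cV_B,\cV_A)$ satisfy $\frac12<|\nu|<2$. It suffices to show that, for a local system $\mathbb V$ with this property, the map $H^q(H,\mathbb V)\to H^q(H,\mathbb V\otimes\cO)$ is bijective for $q\leq2$. By the five lemma we may assume that $\mathbb V$ has rank 1.

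For $\nu\ne1$ the topological groups vanish, because $H\simeq S^1\times S^3$. By (\ref{Taylor}) and Serre duality we have $h^0(\cV_\nu)=h^2(\cV_\nu)=0$, and then $h^1(\cV_\nu)=0$ because $\chi=0$. For $\nu=1$ both groups vanish in degree 2, and the map is an isomorphism in degrees 0 and 1, as on any class VII surface.
\end{proof}

\begin{lm}\label{filt}
A bundle $\cF$ on $H$ with $\chi(\cF)=0$ has a filtration by subbundles whose successive quotients are line bundles of non-increasing degrees.
\end{lm}

\begin{proof}
Take the Harder--Narasimhan filtration of $\cF$, which exists for Gauduchon metrics \cite{Br}, and refine it by Jordan--Hölder filtrations. The quotients are stable torsion free sheaves of non-increasing slopes, and their Euler characteristics add up to 0. By Lemma \ref{chi} each quotient is locally free with $\chi=0$, that is, with $c_2=0$. The corresponding instanton has zero energy, so it is projectively flat. Since $\pi_1(H)=\Z$, it can be irreducible only in rank 1.
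\end{proof}

Let $\cF$ be a bundle on $H$, and let $U_i$ be a subspace of the fibre $\cF(p_i)$ for $1\le i\le b$. Put $C:=\sum C_i$. We denote by $\cE(\cF,U)$ the sheaf between $\pi^*\cF$ and $\pi^*\cF(C)$ defined by
$$\cE(\cF,U)/\pi^*\cF=\bigoplus_iU_i\otimes\cO_{C_i}(-1)\ \subset\ \bigoplus_i\cF(p_i)\otimes\cO_{C_i}(-1)\ .$$
It is locally free, with determinant $\pi^*\det\cF\otimes\cO(\sum\dim U_i\cdot C_i)$. Its direct image is $\cF$, and its first direct image vanishes. Applying $\pi_*$, we see that the morphisms $\cE(\cF,U)\to\cE(\cF',U')$ are the morphisms $\cF\to\cF'$ which send each $U_i$ into $U_i'$.

\begin{lm}\label{direct}
Every bundle $\cE$ on $X_b$ with $\chi(\cE)=0$ has the form $\cE(\cF,U)$, where $\cF=\pi_*\cE$ is locally free and $\chi(\cF)=0$.
\end{lm}

\begin{proof}
The Leray spectral sequence gives
$$0=\chi(\cE)=\chi(\pi_*\cE)-\mathrm{length}(R^1\pi_*\cE)\ .$$
By Lemma \ref{chi}, the torsion sheaf $R^1\pi_*\cE$ vanishes, and $\cF:=\pi_*\cE$ is locally free with $\chi(\cF)=0$. Since $R^2\pi_*=0$, we get $H^1(\cE|_{C_i})=0$. The same argument applies to $\cE^\vee\otimes\cK_{X_b}$. Therefore each $\cE|_{C_i}$ is a sum of copies of $\cO$ and $\cO(-1)$.

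Let $Q_i$ be the quotient of $\cE|_{C_i}$ by the subbundle generated by its sections. It is a sum of copies of $\cO(-1)$. Let $\cE'$ be the kernel of $\cE\to\bigoplus Q_i$. The bundle $\cE'|_{C_i}$ is an extension of a trivial bundle by the trivial bundle $Q_i(-C_i)$, so it is trivial. Hence $\cE'$ is a pull-back, and $\cE'=\pi^*\pi_*\cE'=\pi^*\cF$. Finally $\cE\subset\cE'(C)$, and the subsheaf $Q_i\subset\cF(p_i)\otimes\cO_{C_i}(-1)$ has the form $U_i\otimes\cO_{C_i}(-1)$.
\end{proof}

We now fix $r$ and the integers $k_i$. Endow $X_b$ with a metric as in (\ref{deg}), for which $\deg\cO(C_i)=\varepsilon$ for all $i$, where
\begin{equation}\label{eps}
rb\,\varepsilon<\log2\ .
\end{equation}
Then $\deg\cK_{X_b}=-\log4+b\varepsilon<0$. Put
$$\sigma:=\frac\varepsilon r\sum_ik_i\ ,\qquad I:=[\sigma-rb\varepsilon,\ \sigma]\ .$$

\begin{dt}
A \emph{datum} is a system $x=(V,A,U_1,\dots,U_b)$, where $A$ is an automorphism of $V$ and the $U_i$ are subspaces of $V$. A morphism of data is a linear map which intertwines the automorphisms and preserves the subspaces. For an $A$-invariant subspace $S\subset V$ put
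$$\delta(S):=-\log\big|\det A|_S\big|+\varepsilon\sum_i\dim(U_i\cap S)-\sigma\dim S\ .$$
The datum is \emph{semistable} if $\delta(V)=0$ and $\delta(S)\leq0$ for every invariant $S$. It is \emph{stable} if moreover the inequality is strict for $0\neq S\neq V$. It is \emph{polystable} if it is a direct sum of stable data.
\end{dt}

Choose lifts of the points $p_i$ to $\C^2\setminus\{0\}$. They identify the fibres $\cV_A(p_i)$ with $V$, so a datum defines a bundle $\cE(x):=\cE(\cV_A,U)$. An invariant subspace $S$, with the subspaces $U_i\cap S$, defines a saturated subsheaf of $\cE(x)$ of degree $\delta(S)+\sigma\dim S$.

\begin{pr}\label{equiv}
The map $x\mapsto\cE(x)$ induces a bijection from the isomorphism classes of polystable data of dimension $r$ onto the isomorphism classes of polystable bundles on $X_b$ of rank $r$ and slope $\sigma$ with $\chi=0$. Stable data correspond to stable bundles. The weights of a polystable datum of dimension $r$ lie in $I$.
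\end{pr}

\begin{proof}
Let $x$ be a semistable datum of dimension $s\leq r$. Testing with eigenlines shows that its weights are at most $\sigma$. Their sum is at least $s\sigma-sb\varepsilon$, because $\delta(V)=0$. Hence they lie in $I$. By Lemma \ref{flat} and (\ref{eps}), the functor $x\mapsto\cE(x)$ is fully faithful on the data with weights in $I$.

Let now $\cE$ be a semistable bundle of rank $r$ and slope $\sigma$ with $\chi(\cE)=0$. Write $\cE=\cE(\cF,U)$ by Lemma \ref{direct}, and filter $\cF$ by Lemma \ref{filt}. The first line bundle pulls back to a subsheaf of $\cE$, so all the degrees are at most $\sigma$. Their sum is at least $r\sigma-rb\varepsilon$, so they lie in $I$. By Lemma \ref{flat} we have $\cF\simeq\cV_A$. Thus $\cE\simeq\cE(x)$, for a datum $x$ with weights in $I$ and $\delta(V)=0$.

Since the functor is fully faithful, it matches direct sum decompositions. It remains to show that, for a datum $x$ of dimension at most $r$, with weights in $I$ and $\delta(V)=0$, the bundle $\cE(x)$ is stable if and only if $x$ is. For this it suffices to prove the following claim.

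\smallskip
\emph{Claim.} A saturated subsheaf $\cG\subset\cE(x)$ of rank $s$, with $0<s<\dim V$, either comes from an invariant subspace of $V$ or satisfies $\deg\cG<s\sigma$.
\smallskip

Let $\cF'\subset\cV_A$ be the saturated subsheaf which agrees with $\cG$ away from the points $p_i$. Write $\det\cF'=\cV_\nu$ and $\det\cG=\pi^*\cV_\nu\otimes\cO(\sum m_iC_i)$. By (\ref{Taylor}), the inclusion $\cV_\nu\to\Lambda^s\cV_A$ is given by a polynomial map $f:\C^2\to\Lambda^sV$. If $d$ is the degree of $f$, then $2^{-d}\nu$ is an eigenvalue of $\Lambda^sA$. Therefore
$$\deg\cV_\nu\leq s\sigma-d\log2\ .$$
If $d=0$, then $f$ spans $\Lambda^sS$ for an invariant subspace $S$, and $\cG$ is the subsheaf defined by $S$.

Suppose $d\geq1$. Since $\det\cG$ maps holomorphically to $\pi^*\Lambda^s\cV_A\otimes\cO(sC)$, the polynomial $f$ vanishes to order at least $m_i-s$ at the lift of $p_i$. Hence $m_i\leq s+d\leq rd$, and by (\ref{eps})
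$$\deg\cG\leq s\sigma-d\log2+rbd\,\varepsilon<s\sigma\ .\qedhere$$
\end{proof}

\begin{re}
For $|\nu|$ close to $1$ we have $H^0(\cE(x)\otimes\pi^*\cV_\nu)=\ker(\nu A-\id)$. The eigenvalues of $A$ are thus read off from the Brill--Noether locus, in the sense of \cite{Te4}, of the family of twists of $\cE(x)$ parameterized by $\Pic^0(X_b)$.
\end{re}

\section{The moduli space as a quotient of $Z$}\label{quot}

Let $x$ be a datum, and endow $V$ with a Hermitian inner product. Denote by $P_i$ the orthogonal projection on $U_i$, and put
$$\Phi(x):=\varepsilon\sum_iP_i-\sigma\,\id\ ,\qquad\Psi(x):=\tfrac12\log(A^*A)\ .$$
Note that $\tr(\Phi-\Psi)=\delta(V)$. We call $x$ \emph{balanced} if $\Psi(x)=\Phi(x)$. Equivalently, $A=ue^{\Phi}$ with $u$ unitary.

\begin{lm}\label{bal}
A balanced datum is polystable. An $A$-invariant subspace $S$ satisfies $\delta(S)=0$ if and only if it is invariant under $u$ and all the $P_i$. In this case $x$ is the direct sum of the balanced data induced on $S$ and $S^\perp$.
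\end{lm}

\begin{proof}
Let $S$ be $A$-invariant, and let $P_S$ be the orthogonal projection on $S$. Choose an orthonormal basis $(v_\alpha)$ of $S$ which diagonalizes $P_Se^{2\Phi}|_S$. By Jensen's inequality,
$$\log\big|\det A|_S\big|=\frac12\sum_\alpha\log\langle e^{2\Phi}v_\alpha,v_\alpha\rangle\geq\tr(P_S\Phi)=\varepsilon\sum_i\tr(P_SP_i)-\sigma\dim S\ .$$
Moreover $\tr(P_SP_i)\geq\dim(U_i\cap S)$, with equality only if $U_i=(U_i\cap S)\oplus(U_i\cap S^\perp)$. Hence $\delta(S)\leq0$.

If $\delta(S)=0$, then $P_S$ commutes with all the $P_i$, hence with $\Phi$. It follows that $uS=Ae^{-\Phi}S=S$. Conversely, a subspace invariant under $u$ and the $P_i$ splits $x$ into an orthogonal sum of two balanced data, and $\delta$ vanishes on each summand. Polystability follows by induction on $\dim V$.
\end{proof}

The group $\GL(V)$ acts on data by $g\cdot x=(V,gAg^{-1},gU_1,\dots,gU_b)$. For a Hermitian endomorphism $\xi\neq0$ put $x_t:=e^{t\xi}\cdot x$ and
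$$a(t):=\tr\big(\xi\,\Psi(x_t)\big)\ ,\qquad q_i(t):=\tr\big(\xi\,P_i(x_t)\big)\ .$$
Let $\lambda_1<\dots<\lambda_l$ be the eigenvalues of $\xi$, and let $F_j$ be the sum of the first $j$ eigenspaces.

\begin{lm}\label{mono}
\begin{enumerate}[(i)]
\item The function $q_i$ is non-decreasing. It is strictly increasing unless $\xi U_i\subset U_i$. As $t\to+\infty$ it tends to
$$\sum_j\lambda_j\big(\dim(U_i\cap F_j)-\dim(U_i\cap F_{j-1})\big)\ .$$
\item The function $a$ is non-increasing. If $A$ preserves all the $F_j$, then $a(t)$ tends to $\sum_j\lambda_j\log|\det A|_{F_j/F_{j-1}}|$ as $t\to+\infty$. Otherwise it tends to $-\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) If $w$ spans the top exterior power of $U_i$, then $q_i(t)=\frac d{dt}\log|e^{t\xi}w|$. The assertions follow by decomposing $w$ into eigenvectors of $\xi$.

(ii) We may assume $\tr\,\xi^2=1$. The space of positive Hermitian endomorphisms of $V$ is a complete, simply connected Riemannian manifold of non-positive curvature, on which the maps $h\mapsto g^*hg$ are isometries \cite[II.10]{BH}. We normalize the metric so that $h_t:=e^{2t\xi}$ is a geodesic of unit speed. Consider the isometry $Th:=A^*hA$. The isometry $h\mapsto e^{-t\xi}he^{-t\xi}$ preserves the geodesic, sends $h_t$ to $\id$, and sends $Th_t$ to $e^{2\Psi(x_t)}$. Therefore
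$$a(t)=\big\langle\exp_{h_t}^{-1}(Th_t),\dot h_t\big\rangle\ ,\qquad D(t):=d(h_t,Th_t)=\|\Psi(x_t)\|\ .$$

Let $s<t$, and parameterize the geodesics $[h_s,Th_s]$ and $[h_t,Th_t]$ by $[0,1]$. The distance between them is a convex function, which has the same value at both ends because $T$ is an isometry. Its derivative at $0$ is thus non-positive. By the first variation formula this derivative is $a(t)-a(s)$.

If $A$ preserves the $F_j$, then $e^{t\xi}Ae^{-t\xi}$ converges to the block diagonal part of $A$, which gives the stated limit. Otherwise its norm grows exponentially, so $D(t)\geq ct$ for large $t$, with $c>0$. The law of cosines in non-positive curvature and the triangle inequality give
$$t^2+D(t)^2+2t\,a(t)\leq d(h_0,Th_t)^2\leq\big(t+D(0)\big)^2\ .$$
Hence $a(t)\to-\infty$.
\end{proof}

\begin{pr}\label{KN}
Every polystable datum is isomorphic to a balanced datum. Two isomorphic balanced data are unitarily isomorphic.
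\end{pr}

\begin{proof}
By Lemma \ref{mono}, the function
$$w_\xi(t):=\tr\big(\xi\,(\Psi-\Phi)(x_t)\big)=a(t)-\varepsilon\sum_iq_i(t)+\sigma\,\tr\,\xi$$
is non-increasing.

For the first assertion we may assume that $x$ is stable. If $\dim V=1$ it is already balanced. Otherwise let $\xi$ be trace free, of norm 1. By Lemma \ref{mono}, the limit of $w_\xi$ at $+\infty$ is either $-\infty$ or
$$-\sum_{j=1}^l\lambda_j\big(\delta(F_j)-\delta(F_{j-1})\big)=\sum_{j=1}^{l-1}(\lambda_{j+1}-\lambda_j)\,\delta(F_j)<0\ .$$
By monotonicity and the compactness of the unit sphere, there is $R>0$ such that $w_\xi(R)<0$ for all these $\xi$. The continuous vector field $\xi\mapsto(\Psi-\Phi)(e^\xi\cdot x)$ on the space of trace free Hermitian endomorphisms therefore points inward along the sphere of radius $R$. By Brouwer's theorem it has a zero.

For the second assertion, by polar decomposition it suffices to treat the case where $x$ and $e^\xi\cdot x$ are both balanced, with $\xi\neq0$ Hermitian. Then $w_\xi(0)=w_\xi(1)=0$, so all the $q_i$ are constant on $[0,1]$. Hence $\xi$ preserves the $U_i$, and it commutes with the $P_i$ and with $\Phi$. The two data thus have the same subspaces and the same $\Phi$, and $e^\xi ue^{-\xi}$ is unitary. This means that $u$ commutes with $e^{2\xi}$, hence with $\xi$. Therefore $e^\xi\cdot x=x$.
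\end{proof}

\begin{thry}\label{main}
Let $X$ be a compact complex surface containing a global spherical shell, $g$ a Gauduchon metric with $\deg_g\cK_X<0$, and $E$ a bundle of rank $r\geq2$ and minimal charge. There is a homeomorphism
$$\cM^\pst(E)\simeq Z/\SU(r)$$
under which the stable bundles correspond to the irreducible points.
\end{thry}

\begin{proof}
By Corollary \ref{red} we may assume that $X=X_b$, with the metric of section \ref{data}. We take $\cD=\cO(\sum k_iC_i)$ as the determinant. Bundles of rank $r\geq 2$ on a 4-manifold are classified by their Chern classes. By (\ref{RR}) and Proposition \ref{equiv}, the points of $\cM^\pst(E)$ are therefore the isomorphism classes of polystable data with $V=\C^r$, $\dim U_i=k_i$ and $\det A=1$.

For these dimensions we have $\tr\,\Phi=0$. The map
$$(u,U_1,\dots,U_b)\longmapsto(\C^r,ue^{\Phi},U_1,\dots,U_b)$$
thus identifies $Z$ with the set of balanced data of this type. By Lemma \ref{bal} and Proposition \ref{KN} we obtain a bijection
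$$\beta:Z/\SU(r)\to\cM^\pst(E)\ ,$$
which matches irreducible points with stable bundles.

Both spaces are compact and metrizable, so it suffices to show that the graph of $\beta$ is closed. Let $y_n\to y$ in $Z$, and let $\nabla_n\to\nabla$ be a smoothly convergent sequence of instantons with $\cE_{\nabla_n}\simeq\cE(y_n)$. Write $\cE_\nabla\simeq\cE(x)$ with $x\in Z$. By Lemma \ref{complete} of the appendix, there are data $x_n\to x$ with $\cE(x_n)\simeq\cE_{\nabla_n}$ for large $n$. The weights of $x_n$ and $y_n$ eventually lie in a common interval of length less than $\log2$. Hence $x_n\simeq y_n$ by Lemma \ref{flat}. Lemma \ref{limit} gives $x\simeq y$, that is, $\beta([y])=[\nabla]$.
\end{proof}

\section{Applications and examples}

\subsection{Connectedness}

\begin{co}\label{conn}
In the conditions of Theorem \ref{main}, $\cM^\pst(E)$ is connected and simply connected. If some $k_i$ is non-zero, then $\cM^\st(E)$ is connected, dense and non-compact. In particular it has no compact component.
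\end{co}

\begin{proof}
The manifold $Z$ is connected and simply connected, and so is its quotient by a compact connected group \cite[II.6.3]{Bre}.

Suppose $k_i\ne0$. Take $u$ diagonal with distinct eigenvalues, and $U_i$ with all its Plücker coordinates non-zero. The $u$-invariant subspaces are the coordinate subspaces, and no proper non-zero one is invariant under $P_i$. Irreducible points therefore exist. They are the points whose stabilizer is the centre of $\SU(r)$, so they form the principal stratum of the action. The image of this stratum in the quotient is open, dense and connected \cite[IV.3.1]{Bre}. It is not the whole quotient, because a diagonal $u$ and coordinate subspaces $U_i$ define a reducible point. Hence it is not compact.
\end{proof}

\subsection{The moduli space of bundles with $c_2=0$ and determinant $\cK_X$}

\begin{co}\label{two}
Let $X$ be a minimal class VII surface with $b=b_2(X)>0$, and suppose $\deg_g\cK_X<0$. Then
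$$\cM^\pst\simeq\big(\SU(2)\times(S^2)^b\big)/\SU(2)\ .$$
This space is a closed disk for $b=1$, and $S^4$ for $b=2$. Its rational Poincaré polynomial is
$$1+t+t\,\frac{2^{b-1}t^2(1+t)-(1+t^3)(1+t^2)^{b-1}}{1-t^2}\ .$$
\end{co}

\begin{proof}
By \cite{Op}, $X$ contains a global spherical shell. Here $r=2$, $k_i=1$ and $\Delta=b$, so Theorem \ref{main} applies.

Since $\SU(2)$ acts transitively on the last sphere, we have $\cM^\pst\simeq N/S^1$ with $N:=S^3\times(S^2)^{b-1}$. The circle rotates the second coordinate of $S^3\subset\C^2$, and it rotates each $S^2$ about its axis. It acts freely outside its fixed set $F$, which consists of $2^{b-1}$ circles. These are the circles of split polystable bundles.

For $b=1$ the quotient $S^3/S^1$ is a disk $D^2$. For $b=2$ the quotient is obtained from $D^2\times S^2$ by collapsing each boundary sphere to the segment $S^2/S^1$. The mapping cylinder of $S^2\to S^2/S^1$ is a 3-ball, so we obtain $D^2\times S^2\cup S^1\times D^3=S^4$.

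We use cohomology with rational coefficients. The Poincaré polynomials of $N$ and $F$ are
$$P_N=(1+t^3)(1+t^2)^{b-1}\ ,\qquad P_F=2^{b-1}(1+t)\ .$$
The total Betti numbers agree. By the localization theorem, $H^*_{S^1}(N)$ is therefore free over $H^*(BS^1)$, and it injects in $H^*_{S^1}(F)$. Consequently $H^*(\cM^\pst,F)=H^*_{S^1}(N,F)$ has Poincaré series $t(P_F-P_N)/(1-t^2)$. Since $\cM^\pst$ is connected and simply connected, the restriction $H^*(\cM^\pst)\to H^*(F)$ has rank 1. The exact sequence of the pair gives the polynomial
$$1+t\,\frac{P_F-P_N}{1-t^2}-t(P_F-1)\ ,$$
which is the one in the statement.
\end{proof}

\noindent{\bf Example:} For $b=3$ the moduli space has real dimension 6, it contains four circles of split bundles, and its Poincaré polynomial is $1+t^3+3t^4+t^6$. Poincaré duality fails, so this space is not a closed topological manifold.

\section{Appendix: Limits of bundles and of data}

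We prove here the two statements used in the last step of Theorem \ref{main}. Data on $\C^r$ with $\dim U_i=k_i$ are parameterized by the complex manifold
$$Y:=\GL(r,\C)\times\prod_i\Gr(k_i,\C^r)\ ,$$
and the bundles $\cE(y)$, for $y\in Y$, form a holomorphic family.

\begin{lm}\label{complete}
Let $x\in Y$ have weights in $I$. Let $\db_n$ be integrable semiconnections which converge smoothly to the one defining $\cE(x)$. Then, for large $n$, $\db_n$ defines a bundle isomorphic to $\cE(x_n)$, where $x_n\to x$.
\end{lm}

\begin{proof}
We first show that the Kodaira--Spencer map $T_xY\to H^1(\End\,\cE(x))$ is surjective. Represent a class by an extension $0\to\cE(x)\to\cG\to\cE(x)\to0$. Then $\chi(\cG)=0$, so $\cG=\cE(\cF,U')$ by Lemma \ref{direct}. Since $R^1\pi_*\cE(x)=0$, the bundle $\cF$ is an extension of $\cV_A$ by $\cV_A$. By Lemma \ref{flat} it is defined by a matrix $\left(\begin{smallmatrix}A&\dot A\\0&A\end{smallmatrix}\right)$. The snake lemma shows that $U_i'$ is an extension of $U_i$ by $U_i$, so it is defined by a linear map $U_i\to\C^r/U_i$. These maps and $\dot A$ form a tangent vector to $Y$ at $x$, whose associated first order deformation is $\cG$.

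Trivialize the family differentiably near $x$. This gives semiconnections $\db_y$ on a fixed bundle, depending smoothly on $y$. We use Sobolev norms $\|\cdot\|_m$ with $m\geq3$. Let $\mathcal C$ be a closed complement of $\ker\db_x$ in the space of endomorphism valued $(0,1)$-forms of class $L^2_m$.

The derivative of $(g,y)\mapsto g\cdot\db_x-\db_y$ at $(\id,x)$ has image $\ker\db_x$, by the surjectivity just proved. The implicit function theorem gives complex gauge transformations $g_n\to\id$ and points $x_n\to x$ such that
$$\alpha_n:=g_n\cdot\db_n-\db_{x_n}\in\mathcal C\ .$$
Both semiconnections are integrable, so $\db_{x_n}\alpha_n+\alpha_n\wedge\alpha_n=0$. The operator $\db_x$ has closed range and is injective on $\mathcal C$. Hence
$$\|\alpha_n\|_m\leq c\,\|\db_x\alpha_n\|_{m-1}\leq c'\big(\|\db_{x_n}-\db_x\|_m+\|\alpha_n\|_m\big)\|\alpha_n\|_m\ .$$
The bracket tends to 0, so $\alpha_n=0$ for large $n$.
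\end{proof}

\begin{lm}\label{limit}
Let $x_n\to x$ and $y_n\to y$ in $Y$, with $x_n\simeq y_n$ for all $n$. If $x$ and $y$ are polystable, then $x\simeq y$.
\end{lm}

\begin{proof}
Write $y_n=g_n\cdot x_n$ and use the singular value decomposition of $g_n$. After passing to a subsequence and absorbing convergent factors in $x_n$ and $y_n$, we may assume the following. There is an orthogonal decomposition $\C^r=V_1\oplus\dots\oplus V_l$ such that $g_n$ acts on $V_j$ as the scalar $e^{\lambda_{j,n}}$, and $\lambda_{j+1,n}-\lambda_{j,n}\to+\infty$. Put
$$F_j:=V_1\oplus\dots\oplus V_j\ ,\qquad F^j:=V_{j+1}\oplus\dots\oplus V_l\ .$$
The matrix of $x$ preserves the $F_j$, the matrix of $y$ preserves the $F^j$, and the two matrices have the same diagonal blocks.

Fix $i$, and denote by $U_n$, $U$, $U'$ the $i$-th subspaces of $x_n$, $x$, $y$. Choose an orthonormal basis $(w_{\alpha,n})$ of $U_n$ such that the vectors $g_nw_{\alpha,n}$ are orthogonal, and let $e^{\nu_{\alpha,n}}$ be their norms. We may assume that $w_{\alpha,n}\to w_\alpha$, that $e^{-\nu_{\alpha,n}}g_nw_{\alpha,n}\to w'_\alpha$, and that all the differences $\nu_{\alpha,n}-\lambda_{j,n}$ converge in $[-\infty,+\infty]$. Then $(w_\alpha)$ and $(w'_\alpha)$ are bases of $U$ and $U'$. For every $\alpha$ and every $1\le j<l$, at least one of the following holds:
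\begin{enumerate}[(a)]
\item $\nu_{\alpha,n}-\lambda_{j+1,n}\to-\infty$, which implies $w_\alpha\in F_j$;
\item $\nu_{\alpha,n}-\lambda_{j,n}\to+\infty$, which implies $w'_\alpha\in F^j$.
\end{enumerate}
It follows that
\begin{equation}\label{count}
\dim(U\cap F_j)+\dim(U'\cap F^j)\geq k_i\ .
\end{equation}
Summing over $i$ gives $\delta_x(F_j)+\delta_y(F^j)\geq\delta_x(\C^r)=0$. Both terms are non-positive, so both vanish, and (\ref{count}) is an equality for all $i$ and $j$.

Hence exactly one of (a) and (b) holds in each case. For every $\alpha$ there is then a unique index $j(\alpha)$ for which $\nu_{\alpha,n}-\lambda_{j(\alpha),n}$ is bounded. Moreover, $U\cap F_j$ is spanned by the $w_\alpha$ with $j(\alpha)\leq j$, and $U'\cap F^{j-1}$ is spanned by the $w'_\alpha$ with $j(\alpha)\geq j$. The $V_{j(\alpha)}$-components of $w_\alpha$ and $w'_\alpha$ differ by a non-zero factor. So $U\cap F_j$ and $U'\cap F^{j-1}$ have the same projection on $V_j$.

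The graded datum of $x$ with respect to $(F_j)$ therefore equals the graded datum of $y$ with respect to $(F^j)$. Since $\delta_x(F_j)=\delta_y(F^j)=0$, Proposition \ref{KN} and Lemma \ref{bal} show that $x$ and $y$ are isomorphic to their graded data.
\end{proof}

\end{document}
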